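\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[Eigenvalues and prime number races]{An eigenvalue bound, and prime number races with many contestants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming GRH and LI, Harper and Lamzouri showed that all orderings in an $n$-way prime number race modulo $q$ are asymptotically equally likely when $n=o(\log q/(\log\log q)^4)$. We give a short proof of their theorem, which also improves the error term and extends the range to $n=o(\log q/\log\log q)$.

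The proof rests on an elementary bound for the eigenvalues of the correlation matrix of the race. The same bound leads to short proofs of their results on leaders, on the first $k$ places, and on biased races.
\end{abstract}

\maketitle

\section{Introduction}

Ever since Chebyshev noticed that primes of the form $4m+3$ tend to outnumber those of the form $4m+1$, number theorists have compared the counts of primes in different residue classes. Let $\pi(x;q,a)$ count the primes $p\le x$ with $p\equiv a\bmod q$. For $n\ge2$, write $\mathcal{A}_n(q)$ for the set of $n$-tuples $(a_1,\dots,a_n)$ of distinct reduced residues modulo $q$. The Shanks--R\'enyi prime number race asks how often
\begin{equation}\label{order}
\pi(x;q,a_1)>\pi(x;q,a_2)>\dots>\pi(x;q,a_n).
\end{equation}

We assume the Generalized Riemann Hypothesis (GRH), and the hypothesis LI that the nonnegative ordinates of the nontrivial zeros of primitive Dirichlet $L$-functions are linearly independent over $\mathbb{Q}$. Rubinstein and Sarnak \cite{RS} proved that the $x\ge2$ satisfying \eqref{order} then have a logarithmic density $\delta(q;a_1,\dots,a_n)$, which tends to $1/n!$ if $n$ is fixed and $q\to\infty$. Lamzouri \cite{La1} obtained the same asymptotic for $n=o(\sqrt{\log q})$, and Ford and Lamzouri conjectured that it persists for $n\le(\log q)^{1-\varepsilon}$. Harper and Lamzouri \cite[Theorem 1.2]{HL} confirmed this, with relative error $O(n(\log n)^4/\log q)$ for $n\le\log q/(\log\log q)^4$. Our main purpose is to give a simple proof of their theorem, in the following stronger form.

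\begin{thm}\label{full}
Assume GRH and LI. If $n\ge2$ and $n\log n\le\frac1{10}\log q$, then uniformly for $(a_1,\dots,a_n)\in\mathcal{A}_n(q)$,
$$\delta(q;a_1,\dots,a_n)=\frac1{n!}\left(1+O\left(\frac{n\log n}{\log q}\right)\right).$$
\end{thm}

Ford, Harper and Lamzouri \cite{FHL} showed that for large $n$ relative errors $\gg n/\log q$ do occur, so at most a factor $\log n$ is lost. An error term of the same shape as ours was found by Leung \cite{Le} for races between short intervals, where the correlations have a simpler structure.

The method also recovers the other results of \cite{HL} on prime races. For $1\le k\le n$ put
$$S_k:=\{x\in\R^n:\ x_1>\dots>x_k,\ \text{and } x_k>x_j\text{ for all }j>k\},$$
and let $\delta_k(q;a_1,\dots,a_n)$ be the logarithmic density of those $x$ with $(\pi(x;q,a_j))_{j\le n}\in S_k$. Thus $\delta_n=\delta$, while $\delta_1$ measures how often $a_1$ leads. The next result contains \cite[Theorem 1.4]{HL}.

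\begin{thm}\label{leader}
Assume GRH and LI. If $2\le n\le q^{1/20}$, then uniformly on $\mathcal{A}_n(q)$,
$$\delta_1(q;a_1,\dots,a_n)=\frac1n\left(1+O\left(\frac{n^{5/2}}{q^{1/8}}+\frac1{n^{12/25}\log q}\right)\right).$$
\end{thm}

For intermediate $k$ we have the following.

\begin{thm}\label{firstk}
Assume GRH and LI. There is an absolute constant $c>0$ such that, if $1\le k\le n$ and $k\log(2k)\log n\le c\log q$, then uniformly on $\mathcal{A}_n(q)$,
$$\delta_k(q;a_1,\dots,a_n)=\frac{(n-k)!}{n!}\left(1+O\left(k\log(2k)\frac{\log n}{\log q}+\frac1{n^{10}}\right)\right).$$
\end{thm}

This implies \cite[Theorem 1.6]{HL} when $n\ge(\log q)^{1/10}$, and smaller $n$ are covered by \eqref{allk} below. Our last statement contains \cite[Theorems 1.3 and 1.7]{HL}. For full orderings, much larger biases are constructed in \cite{FHL}.

\begin{thm}\label{bias}
Assume GRH and LI. For each $\varepsilon>0$ there is $c_\varepsilon>0$ such that the following holds once $q$ is large in terms of $\varepsilon$. If $\varphi(q)^\varepsilon\le n\le q^{1/30}$ and $2\le k\le n$, then some $(a_1,\dots,a_n)\in\mathcal{A}_n(q)$ satisfies
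$$\delta_k(q;a_1,\dots,a_n)<(1-c_\varepsilon)\frac{(n-k)!}{n!}.$$
For $k=n$ this is true in the whole range $\varphi(q)^\varepsilon\le n\le\varphi(q)$.
\end{thm}

Let us describe the proof of Theorem \ref{full}. As in \cite{La1,HL}, the race is modelled by a random vector, which is then approximated by a Gaussian one. The difficulty is to show that the correlations hardly affect the probability of an ordering. Harper and Lamzouri bound sums of correlations over pairs of sets, using a harmonic analysis lemma adapted from Bourgain together with estimates for smooth numbers. They then expand the determinant and inverse of the correlation matrix over permutations, and treat the resulting quadratic form by a dyadic decomposition.

We show instead that \emph{every eigenvalue of the correlation matrix is $1+O(\log n/\log q)$}. The Gaussian density is then trapped between two spherically symmetric ones, for which each ordering has probability exactly $1/n!$. The only delicate correlations come from pairs whose difference is divisible by a large divisor of $q$. To handle them, we reveal a contestant modulo one prime power at a time. Its correlations at a prime $p$ cost about the logarithm of the factor by which that step shrinks the list of candidates, and these factors multiply to $n$. This is Lemma \ref{Klemma}, the main new step. It uses only the Cauchy--Schwarz inequality and a telescoping product, of the kind familiar from the chain rule for entropy and Han's inequality \cite{Han}.

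Section \ref{setup} recalls the random model, Section \ref{eigen} proves the eigenvalue bound, and Section \ref{tools} proves two probabilistic lemmas. Theorem \ref{full} is deduced in Section \ref{secfull}. Up to that point we quote only the model of \cite{RS} and textbook facts from \cite{MV}. Sections \ref{secleader}--\ref{secbias} prove the three supplementary theorems, independently of one another.

Implied constants are absolute. We take $q$ to be large, which is harmless because bounded $q$ give only finitely many races. We write $\|\cdot\|$ for the Euclidean norm and the corresponding operator norm, and $\Phi$ for the standard normal distribution function. For symmetric matrices, $\cC\le\cD$ means that $\cD-\cC$ is positive semidefinite.

\section{The random model for logarithmic densities}\label{setup}

Let $\gamma_\chi$ run over the ordinates of the nontrivial zeros of $L(s,\chi)$, where $\chi\ne\chi_0$ is a character modulo $q$. Take independent random variables $U(\gamma_\chi)$, uniform on the unit circle, and set
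$$X(q,a):=-C_q(a)+\sum_{\chi\ne\chi_0}\sum_{\gamma_\chi>0}\frac{2\re(\chi(a)U(\gamma_\chi))}{\sqrt{1/4+\gamma_\chi^2}}.$$
Here $C_q(a)+1$ is the number of square roots of $a$ modulo $q$, so $C_q(a)\ll q^{1/10}$. Under GRH and LI, the work of Rubinstein and Sarnak \cite{RS} gives
$$\delta_k(q;a_1,\dots,a_n)=\p(X\in S_k),\qquad X:=(X(q,a_j))_{j\le n}.$$
The zeros of $L(s,\overline\chi)$ are the conjugates of those of $L(s,\chi)$, and LI excludes $\gamma_\chi=0$. Hence the covariance of $X(q,a)$ and $X(q,b)$ is
$$B(a,b)=\sum_{\chi\ne\chi_0}\chi(a)\overline\chi(b)\beta(\chi),\qquad\text{where }\ \beta(\chi):=\sum_{\gamma_\chi\in\R}\frac1{1/4+\gamma_\chi^2}.$$
The variance $V:=B(a,a)$ does not depend on $a$. Put $r(a,b):=B(a,b)/V$, let $\cC:=(r(a_i,a_j))_{i,j\le n}$ be the correlation matrix of the race, and let $Z=(Z_1,\dots,Z_n)$ be a centred normal vector with covariance matrix $\cC$.

\section{An eigenvalue bound for the correlation matrix}\label{eigen}

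The goal of this section is the following estimate.

\begin{pro}\label{norm}
We have $V\sim\varphi(q)\log q$. If $2\le n\le q^{1/3}$ then
$$\|\cC-I\|\ll\frac{\log n}{\log q}.$$
\end{pro}

\subsection{A formula for the covariances}
We start with a variant of formulae of Fiorilli and Martin \cite{FM} and Lamzouri \cite{La2}. Let $q_m$ be the largest divisor of $q$ coprime to $m$, and define
\begin{align*}
K(a,b)&:=\sum_{d\mid q}\Lambda(d)\frac{\varphi(q/d)}{\varphi(q)}\one_{a\equiv b\bmod q/d},\\
M(a,b)&:=\sum_{m<q}\frac{\Lambda(m)}m\frac{\varphi(q_m)}{\varphi(q)}\one_{am\equiv b\bmod q_m}.
\end{align*}

\begin{lem}\label{formula}
There is an absolute constant $c_0$ such that, for reduced residues $a,b$,
\begin{multline*}
B(a,b)/\varphi(q)=(\log q-c_0)\one_{a=b}-(\log2)\one_{a=-b}\\
-K(a,b)-M(a,b)-M(b,a)+O(q^{-1/3}).
\end{multline*}
\end{lem}

\begin{proof}
Suppose $\chi\ne\chi_0$ is induced by the primitive character $\chi^*$ modulo $q^*$. Under GRH, the Hadamard product formula \cite[Corollary 10.18]{MV} gives
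$$\beta(\chi)=\log q^*-c_0-\chi(-1)\log2+2\re\frac{L'}{L}(1,\chi^*),$$
where $c_0$ is $\log2\pi$ plus Euler's constant. GRH also gives $\sum_{m\le x}\Lambda(m)\chi^*(m)\ll\sqrt x\log^2(qx)$ \cite[Theorem 13.7]{MV}. By partial summation, and since $\log(q/q^*)=\sum_{d\mid q/q^*}\Lambda(d)$,
\begin{multline*}
\beta(\chi)=\log q-c_0-\chi(-1)\log2-\sum_{d\mid q}\Lambda(d)\one_{q^*\mid q/d}\\
-\sum_{m<q}\frac{\Lambda(m)}m\big(\chi^*(m)+\overline{\chi^*}(m)\big)+O(q^{-1/3}).
\end{multline*}
Multiply by $\chi(a)\overline\chi(b)/\varphi(q)$ and sum over $\chi$. On the right we may include $\chi_0$, with $q^*=1$, at a cost of $O(\log q/\varphi(q))$. For $\ell\mid q$, the characters with $q^*\mid\ell$ correspond to the characters modulo $\ell$, and $\chi^*(m)=0$ unless $q^*\mid q_m$. So the lemma follows from orthogonality modulo $q$, $q/d$ and $q_m$.
\end{proof}

\subsection{Bounding the two sums}
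Let $A$ be any set of $n\ge1$ reduced residues. For $M$ a direct count suffices, much as in \cite[Section 3]{HL}.

\begin{lem}\label{Mlemma}
For every reduced residue $a$, $\ \sum_{b\in A}(M(a,b)+M(b,a))\ll\log2n$.
\end{lem}

\begin{proof}
Each $b$ determines at most one $m<q$ coprime to $q$ with $am\equiv b\bmod q$. So the $m$ coprime to $q$ contribute to $\sum_{b\in A}M(a,b)$ at most
$$\sum_{m\le n}\frac{\Lambda(m)}m+n\max_{m>n}\frac{\log m}m\ll\log2n.$$
If $m$ is a power of a prime $p\mid q$, then $am\equiv b\bmod q_m$ holds for exactly $\varphi(q)/\varphi(q_m)\ge p-1$ reduced residues $b$, at most $n$ of which lie in $A$. These $m$ therefore contribute at most
$$\sum_p\frac{\log p}{p-1}\min\Big(1,\frac n{p-1}\Big)\ll\log2n.$$
The same argument applies to $M(b,a)$.
\end{proof}

The row sums of $K$ on $A$ can be as large as a power of $n$, so here we work with the quadratic form. Note that for a prime power $d\mid q$,
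\begin{equation}\label{phi}
\varphi(q/d)/\varphi(q)\le1/\varphi(d)\le2/d.
\end{equation}

\begin{lem}\label{Klemma}
For any nonnegative numbers $(t_a)_{a\in A}$,
$$\sum_{a,b\in A,\ a\ne b}K(a,b)t_at_b\ll(\log2n)\sum_{a\in A}t_a^2.$$
\end{lem}

\begin{proof}
Write $q=p_1^{\nu_1}\cdots p_s^{\nu_s}$ and $Q_i=p_1^{\nu_1}\cdots p_i^{\nu_i}$, with $Q_0=1$. For $a\in A$ put
$$N_i(a):=\#\{b\in A:b\equiv a\bmod Q_i\},\qquad R_i(a):=N_{i-1}(a)/N_i(a).$$
Then $1\le R_i(a)\le n$, and since $N_0(a)=n$ and $N_s(a)=1$,
\begin{equation}\label{chain}
\sum_{i=1}^s\log R_i(a)=\log n.
\end{equation}

Let $d=p_i^j$ divide $q$, and let $F$ be the part of $A$ in one class modulo $q/d$, so $\#F\le d$. The elements of $F$ agree modulo $Q_{i-1}$. They are distinct modulo $Q_i$, because $\operatorname{lcm}(Q_i,q/d)=q$. Thus the numbers $N_i(a)$, $a\in F$, count disjoint subsets of a single set of size $N_{i-1}(a)$, and so
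$$\sum_{a\in F}\frac1{R_i(a)}\le1.$$
Put $u_a:=\min(R_i(a),d)$. Then $\sum_{a\in F}1/u_a\le2$, and this sum is at most $1$ if $d\ge n$. By the Cauchy--Schwarz inequality,
$$\sum_{\substack{a,b\in F\\a\ne b}}t_at_b\le\Big(\sum_{a\in F}\frac1{u_a}\Big)\sum_{a\in F}u_at_a^2-\sum_{a\in F}t_a^2\le\sum_{a\in F}t_a^2\big(2(u_a-1)+\one_{d<n}\big).$$
Multiply by $2\Lambda(d)/d$ and sum over $F$ and $d$. In view of \eqref{phi}, the sum in the lemma is at most
$$\sum_{a\in A}t_a^2\Big(4\sum_{i=1}^sg_{p_i}(R_i(a))+2\sum_{d<n}\frac{\Lambda(d)}d\Big),\qquad g_p(R):=\sum_{j\ge1}\frac{\log p}{p^j}\big(\min(R,p^j)-1\big).$$
Now $g_p(1)=0$, and on each interval $[p^j,p^{j+1}]$ with $j\ge0$ the function $g_p$ is linear with slope $(\log p)/(p^{j+1}-p^j)$. So it interpolates $\log R$ linearly between the powers of $p$, and $g_p(R)\le\log R$ by concavity. The lemma follows from \eqref{chain} and Mertens' estimate.
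\end{proof}

\begin{proof}[Proof of Proposition \ref{norm}]
Lemma \ref{Mlemma} with $A=\{a\}$ gives $M(a,a)\ll1$, and by \eqref{phi},
$$K(a,a)\ll\sum_{d\le\log q}\frac{\Lambda(d)}d+\sum_{d\mid q}\frac{\Lambda(d)}{\log q}\ll\log\log q.$$
Hence $V\sim\varphi(q)\log q$ by Lemma \ref{formula}. Next let $A=\{a_1,\dots,a_n\}$, and let $(t_a)_{a\in A}$ be a real unit vector. Insert Lemma \ref{formula} into $\sum_{a\ne b}|B(a,b)t_at_b|$. Use Lemma \ref{Klemma} for the term $K$. For the other terms use $2|t_at_b|\le t_a^2+t_b^2$ and Lemma \ref{Mlemma}. This gives
$$\sum_{a\ne b}|r(a,b)t_at_b|\ll\frac{\varphi(q)}V\big(\log2n+nq^{-1/3}\big)\ll\frac{\log n}{\log q},$$
which suffices because $\cC-I$ is symmetric with zero diagonal.
\end{proof}

Taking $n=2$ shows that $r(a,b)\ll1/\log q$ for $a\ne b$. Also, the norm of a row of a matrix is at most the operator norm, so
\begin{equation}\label{row}
\sum_{j\le n,\ j\ne i}r(a_i,a_j)^2\ll\Big(\frac{\log n}{\log q}\Big)^2\qquad(1\le i\le n\le q^{1/3}).
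\end{equation}

\section{Probabilistic tools}\label{tools}

\subsection{Replacing the race by a Gaussian vector}
We use Lindeberg's replacement argument \cite{Li}, with a smoothing like that in \cite{HL}. A more elaborate version of this argument was applied to prime races in \cite{FHL}.

\begin{lem}\label{clt}
For $1\le k\le n\le\varphi(q)$ we have
$$\delta_k(q;a_1,\dots,a_n)=\p(Z\in S_k)+O(n^{3/2}q^{-1/8}).$$
\end{lem}

\begin{proof}
The vector $Y:=(X-\E X)/\sqrt V$ is the sum, over $\gamma=\gamma_\chi>0$, of the independent vectors
$$c_\gamma\big(\re(\chi(a_j)U(\gamma))\big)_{j\le n},\qquad c_\gamma:=\frac2{\sqrt{V(1/4+\gamma^2)}}.$$
Here $\sum c_\gamma^2=2$ and $c_\gamma\le4/\sqrt V\ll q^{-1/2}$, so $\sum c_\gamma^3\ll q^{-1/2}$. Replacing $U(\gamma)$ by an independent standard complex normal variable preserves the mean and covariance matrix of its summand. Replacing all of them turns $Y$ into a copy of $Z$.

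The set $S_k$ is defined by $n-1$ inequalities $x_i>x_j$. Fix a smooth $\psi:\R\to[0,1]$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$, and put
$$h^\pm(x):=\prod\psi\Big(\frac{x_i-x_j}\tau\pm2\Big),\qquad\tau:=n^{1/2}q^{-1/8},$$
the product being over these $n-1$ pairs. Since $|C_q(a)|/\sqrt V\le\tau/2$, we have
$$h^-(Y)\le\one_{X\in S_k}\le h^+(Y),\qquad h^-(Z)\le\one_{Z\in S_k}\le h^+(Z).$$
By the product rule, the third derivative of $s\mapsto h^\pm(x+sv)$ is $\ll(n\max_j|v_j|/\tau)^3$. Make the replacements one at a time, each time Taylor expanding $h^\pm$ about the sum of the other summands. The terms of order at most two have the same expectation before and after. As the series converge in $L^2$ and $h^\pm$ is Lipschitz, we obtain
$$|\E h^\pm(Y)-\E h^\pm(Z)|\ll(n/\tau)^3\sum c_\gamma^3\ll n^{3/2}q^{-1/8}.$$
Finally, $h^+(Z)=h^-(Z)$ unless $|Z_i-Z_j|\le3\tau$ for one of the $n-1$ pairs. Each $Z_i-Z_j$ is normal with variance $2+o(1)$, so this has probability $\ll n\tau=n^{3/2}q^{-1/8}$.
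\end{proof}

\subsection{Comparing Gaussian measures of cones}
Write $f_\cD$ and $\mu_\cD$ for the density and law of a centred normal vector with positive definite covariance matrix $\cD$.

\begin{lem}\label{cone}
If $(1-\eta)\cD\le\cC\le(1+\eta)\cD$ with $0\le\eta\le1/2$, then
$$\mu_\cC(S_k)=e^{O(n\eta)}\mu_\cD(S_k).$$
\end{lem}

\begin{proof}
On positive definite matrices the determinant is increasing and inversion is decreasing. Hence, pointwise,
$$\Big(\frac{1-\eta}{1+\eta}\Big)^{n/2}f_{(1-\eta)\cD}\le f_\cC\le\Big(\frac{1+\eta}{1-\eta}\Big)^{n/2}f_{(1+\eta)\cD}.$$
Integrate over $S_k$. This set is invariant under dilations, so $\mu_{(1\pm\eta)\cD}(S_k)=\mu_\cD(S_k)$.
\end{proof}

\section{The full race: Proof of Theorem \ref{full}}\label{secfull}

Let $n\log n\le\frac1{10}\log q$ and $1\le k\le n$. By Proposition \ref{norm}, Lemma \ref{cone} applies with $\cD=I$ and $\eta\ll\log n/\log q$. By symmetry $\mu_I(S_k)=(n-k)!/n!$. Thus Lemma \ref{clt} gives
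$$\delta_k(q;a_1,\dots,a_n)=\frac{(n-k)!}{n!}\,e^{O(n\log n/\log q)}+O(n^{3/2}q^{-1/8}).$$
Since $n!\le n^n\le q^{1/10}$, the last term is a relative error $\ll n^{3/2}q^{-1/40}\ll1/\log q$. Therefore
\begin{equation}\label{allk}
\delta_k(q;a_1,\dots,a_n)=\frac{(n-k)!}{n!}\left(1+O\left(\frac{n\log n}{\log q}\right)\right),
\end{equation}
and the case $k=n$ is Theorem \ref{full}. \qed

\section{The leading contestant: Proof of Theorem \ref{leader}}\label{secleader}

We use two classical facts about a centred normal vector $(W_l)$ with unit variances and correlations $\rho_{ij}$. Plackett's identity \cite{Pl} states that, in the nondegenerate case,
$$\frac{\partial}{\partial\rho_{ij}}\p(W_l>0\ \forall l)=\frac{\p(W_l>0\ \forall l\ne i,j\mid W_i=W_j=0)}{2\pi\sqrt{1-\rho_{ij}^2}}.$$
Slepian's lemma \cite{Sl} states that $\p(W_l\le w_l\ \forall l)$ is nondecreasing in the $\rho_{ij}$.

Write $r_{ij}=r(a_i,a_j)$. For $0\le s<1$ let $Z^s$ be centred normal with covariance matrix $(1-s)I+s\cC$, and let $W_l$ be $Z^s_1-Z^s_l$ scaled to have variance one, for $2\le l\le n$. For $i\ne j$,
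$$\rho_{ij}=\frac{1-sr_{1i}-sr_{1j}+sr_{ij}}{2\sqrt{(1-sr_{1i})(1-sr_{1j})}}=\frac12+o(1),\qquad\frac{d\rho_{ij}}{ds}\ll|r_{1i}|+|r_{1j}|+|r_{ij}|.$$
Here and below, $o(1)$ refers to $q\to\infty$ and is uniform in everything else.

We claim that the conditional probability in Plackett's identity is $O(n^{-2.99})$. Given $Z^s_1=Z^s_i=Z^s_j$, the vector $Z^s$ is still centred normal. By the regression formula, $Z_1^s$ now has variance $1/3+o(1)$, and the $n-3$ untied coordinates have variances $1+o(1)$ and correlations at most some positive $\kappa=o(1)$. Put $T=\sqrt{1.995\log n}$. If $Z_1^s$ exceeds every untied coordinate, then either $Z_1^s>T$ or they are all at most $T$. The first event has probability at most $e^{-(3/2+o(1))T^2}\le n^{-2.99}$.

For the second event we argue as in \cite[Section 4.2]{HL}. By Slepian's lemma its probability is at most
$$\p\big(\sqrt\kappa\,G_0+\sqrt{1-\kappa}\,G_l\le(1+o(1))T\ \text{ for }1\le l\le n-3\big),$$
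where $G_0,G_1,\dots$ are independent standard normals. Separating the case $G_0<-\sqrt{6\log n}$, this is at most
$$n^{-3}+\Phi\big(\sqrt{1.996\log n}\big)^{n-3}\ll n^{-3},$$
because $1-\Phi(\sqrt{1.996\log n})\gg n^{-0.999}$. This proves the claim.

Integrating over $s$, and using \eqref{row} with the Cauchy--Schwarz inequality, we find
$$\Big|\p(Z\in S_1)-\frac1n\Big|\ll n^{-2.99}\sum_{2\le i<j\le n}\big(|r_{1i}|+|r_{1j}|+|r_{ij}|\big)\ll\frac{\log n}{n^{1.49}\log q}.$$
Theorem \ref{leader} now follows from Lemma \ref{clt}. \qed

\section{The first $k$ places: Proof of Theorem \ref{firstk}}\label{secfirstk}

We use the Gaussian H\"older inequalities of Chen, Dafnis and Paouris \cite[Theorem 1]{CDP}, applied to indicator functions. If a centred normal vector $W$ has unit variances and its covariance matrix is within $\xi<1$ of $I$ in operator norm, they give
\begin{equation}\label{holder}
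\prod_j\Phi(w_j)^{1/(1-\xi)}\le\p(W_j\le w_j\ \forall j)\le\prod_j\Phi(w_j)^{1/(1+\xi)}.
\end{equation}

Take $c$ small. If $k>n/2$ the theorem follows from \eqref{allk}, so let $k\le n/2$. Put
$$\lambda=\log n,\qquad\eta=\lambda/\log q,\qquad\theta=\eta\log2k,$$
so that $k\theta\le c$. Let $\cC_1$ and $\cC_2$ be the covariance matrices of $Z'=(Z_j)_{j\le k}$ and $Z''=(Z_j)_{j>k}$, and let $\cB=\E Z''Z'^T$ have rows $\cB_j$. Proposition \ref{norm}, applied to all $n$ classes and then to $a_1,\dots,a_k,a_j$, shows that
$$\|\cB\|+\|\cC_2-I\|\ll\eta,\qquad\|\cB_j\|+\|\cC_1-I\|\ll\theta/\lambda.$$
Given $Z'=x$, the vector $Z''$ has mean $m=\cB\cC_1^{-1}x$ and covariance matrix $\cC_2-\cB\cC_1^{-1}\cB^T$. This matrix is within $O(\eta)$ of $I$, and its diagonal entries are $\sigma_j^2=1+O(\|\cB_j\|^2)$. With $g=-\log\Phi$ and $w_j=(x_k-m_j)/\sigma_j$, we deduce from \eqref{holder} that
$$P(x):=\p\big(\max_{j>k}Z_j<x_k\mid Z'=x\big)=\exp\Big(-(1+O(\eta))\sum_{j>k}g(w_j)\Big).$$

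Let $\Omega$ be the set of $x$ with $x_1>\dots>x_k>-10\sqrt\lambda$ and $\|x\|^2\le100k\lambda$. On $\Omega$ we have $|x_k|\le10\sqrt\lambda$, so $|w_j-x_k|\ll|m_j|+\sqrt\lambda\|\cB_j\|^2$. Moreover $|m_j|\ll\|\cB_j\|\sqrt{k\lambda}$, $\|m\|\ll\eta\sqrt{k\lambda}$ and $\sum_j\|\cB_j\|^2\le k\|\cB\|^2$. Hence
$$\sqrt\lambda\,|w_j-x_k|\ll1,\qquad\sqrt\lambda\sum_{j>k}|w_j-x_k|\ll\eta\lambda\sqrt{nk}\ll n\theta,$$
where the last step uses $(\log n)/\sqrt n\ll(\log2k)/\sqrt k$. Since $g'(w)/g(w)\ll1+|w|$ on $\R$, we get $g(w_j)=g(x_k)(1+O(\sqrt\lambda|w_j-x_k|))$, and so
$$P(x)=\Phi(x_k)^{(n-k)(1+O(\theta))}\qquad(x\in\Omega).$$
The bound on $\|\cC_1-I\|$ also gives $f_{\cC_1}(x)=(1+O(k\theta))f_I(x)$ on $\Omega$.

We now compare $\p(Z\in S_k)=\int_{x_1>\dots>x_k}f_{\cC_1}(x)P(x)\,dx$ with
$$\int_{x_1>\dots>x_k}f_I(x)\Phi(x_k)^N\,dx=\frac1{(N+1)\cdots(N+k)},$$
which is evaluated by substituting $u_i=\Phi(x_i)$. For $N\ge(n-k)/2$, restricting either integral to $\Omega$ changes it by $O(n^{-11k})$. Indeed, the range $\|x\|^2>100k\lambda$ is handled by Markov's inequality, since $e^{\|x\|^2/8}$ has mean at most $2^{k/2}$ under either density. The range $x_k\le-10\sqrt\lambda$ contributes at most $\Phi(-10\sqrt\lambda)^{(n-k)/2}\le n^{-25k}$, where for the first integral we apply \eqref{holder} to $Z''$.

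Taking suitable $N=(n-k)(1+O(\theta))$ for the upper and lower bounds, we obtain
$$\p(Z\in S_k)=(1+O(k\theta))\frac{(n-k)!}{n!}+O(n^{-11k}).$$
As $n!/(n-k)!\le n^k\le q^{2c}$, Theorem \ref{firstk} follows from Lemma \ref{clt}. \qed

\section{Biased races: Proof of Theorem \ref{bias}}\label{secbias}

As in \cite{HL}, the bias comes from the classes $1$ and $-1$. Since $K$ and $M$ are nonnegative, Lemma \ref{formula} gives
$$r:=r(1,-1)\le-\frac{\log2+o(1)}{\log q}.$$
As in \cite{FHL}, we choose the other contestants so that all remaining correlations are negligible.

We may assume $\varepsilon\le1/31$. Suppose first that $\varphi(q)^\varepsilon\le n\le q^{1/30}$. Fix $a$, and consider the classes $b\ne a$ with $|r(a,b)|>n^{-3}$. By \eqref{row}, any set of at most $q^{1/3}-1$ of them has size $O(n^6)=O(q^{1/5})$, so there are $O(n^6)$ in all. Since $n^7=o(\varphi(q))$, we can take $a_1=1$, $a_2=-1$ and choose $a_3,\dots,a_n$ successively so that $|r(a_i,a_j)|\le n^{-3}$ whenever $i<j$ and $j\ge3$.

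Let $\cD$ be the identity matrix with its $(1,2)$ and $(2,1)$ entries changed to $r$. Then $\|\cC-\cD\|\le n^{-2}$ and $\cD\ge I/2$. As $n^{3/2}q^{-1/8}=o(n^{-2})$, Lemmas \ref{clt} and \ref{cone} yield
$$\delta_2(q;a_1,\dots,a_n)=(1+o(1))\iint_{x>y}\phi_r(x,y)\Phi(y)^{n-2}\,dx\,dy+o(n^{-2}),$$
where $\phi_r$ is the standard bivariate normal density with correlation $r$. If $y\le\sqrt{\log n}$ then $\Phi(y)^{n-2}\le\exp(-n^{1/3})$. Otherwise $xy>\log n$, and
$$\phi_r(x,y)\le(1-r^2)^{-1/2}e^{rxy}\phi_0(x,y)\le(2^{-\varepsilon}+o(1))\phi_0(x,y).$$
With $\phi_0$ in place of $\phi_r$, the integral equals $1/(n(n-1))$ by symmetry. So, with $c_\varepsilon=(1-2^{-\varepsilon})/2$,
\begin{equation}\label{two}
\delta_2(q;a_1,\dots,a_n)<\frac{1-c_\varepsilon}{n(n-1)}.
\end{equation}
There are $(n-2)!/(n-k)!$ mutually exclusive ways to fill places $3,\dots,k$. By \eqref{two}, one of them has density less than $(1-c_\varepsilon)(n-k)!/n!$.

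Finally let $q^{1/30}<n\le\varphi(q)$. Apply \eqref{two} to $m=\lfloor q^{1/30}\rfloor$ classes, and add any $n-m$ others. Exactly $n!/(m(m-1))$ orderings of all $n$ classes put $a_1$ first and $a_2$ second among the original $m$. One of these orderings has density less than $(1-c_\varepsilon)/n!$. \qed

\begin{thebibliography}{99}

\bibitem{CDP} W.-K. Chen, N. Dafnis and G. Paouris, \emph{Improved H\"older and reverse H\"older inequalities for Gaussian random vectors.} Adv. Math. \textbf{280} (2015), 643--689.

\bibitem{FM} D. Fiorilli and G. Martin, \emph{Inequities in the Shanks--R\'enyi prime number race: an asymptotic formula for the densities.} J. Reine Angew. Math. \textbf{676} (2013), 121--212.

\bibitem{FHL} K. Ford, A. J. Harper and Y. Lamzouri, \emph{Extreme biases in prime number races with many contestants.} Math. Ann. \textbf{374} (2019), 517--551.

\bibitem{Han} T. S. Han, \emph{Nonnegative entropy measures of multivariate symmetric correlations.} Information and Control \textbf{36} (1978), 133--156.

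\bibitem{HL} A. J. Harper and Y. Lamzouri, \emph{Orderings of weakly correlated random variables, and prime number races with many contestants.} Probab. Theory Related Fields \textbf{170} (2018), 961--1010. Numbering as in arXiv:1509.07188.

\bibitem{La1} Y. Lamzouri, \emph{The Shanks--R\'enyi prime number race with many contestants.} Math. Res. Lett. \textbf{19} (2012), 649--666.

\bibitem{La2} Y. Lamzouri, \emph{Prime number races with three or more competitors.} Math. Ann. \textbf{356} (2013), 1117--1162.

\bibitem{Le} S.-K. Leung, \emph{Joint distribution of primes in multiple short intervals.} arXiv:2401.04000.

\bibitem{Li} J. W. Lindeberg, \emph{Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung.} Math. Z. \textbf{15} (1922), 211--225.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I: Classical Theory.} Cambridge University Press, 2007.

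\bibitem{Pl} R. L. Plackett, \emph{A reduction formula for normal multivariate integrals.} Biometrika \textbf{41} (1954), 351--360.

\bibitem{RS} M. Rubinstein and P. Sarnak, \emph{Chebyshev's bias.} Experiment. Math. \textbf{3} (1994), 173--197.

\bibitem{Sl} D. Slepian, \emph{The one-sided barrier problem for Gaussian noise.} Bell System Tech. J. \textbf{41} (1962), 463--501.

\end{thebibliography}
\end{document}
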